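\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sT}{\mathcal T}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Optimal global generation of test ideals]{The optimal bound for global generation of test ideals in characteristic $p>0$}
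\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a globally generated ample divisor on a normal projective variety $X$ of dimension $n$ in characteristic $p>0$. Schwede proved that $\tau(X,\Delta)\otimes\O_X(L+nM)$ is globally generated whenever $L-K_X-\Delta$ is big and nef. For every $X$, every ample $M$ and every point of $X$, we determine the smallest real number that can replace $n$: it is the reciprocal of the Frobenius--Seshadri constant. For globally generated $M$ this number is at most $n-1+\eHK/M^n$, where $\eHK$ is the Hilbert--Kunz multiplicity of the point. If $X$ is smooth of dimension $n\geq 2$ and $M$ is very ample, it is at most $n-1$, with the single exception of $(\bP^n,\O(1))$. Both bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field of characteristic $p>0$, and let $\Delta\geq0$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. The test ideal $\tau(X,\Delta)$ plays the role of the multiplier ideal, but it does not satisfy Nadel vanishing. Its global applications rest instead on a theorem of Schwede \cite[Corollary 4.5]{Sch}, which builds on work of Smith, Hara and Keeler \cite{Smi97,Hara,Kee}. It says that if $M$ is a globally generated ample Cartier divisor, and $L$ is a Cartier divisor with $L-K_X-\Delta$ big and nef, then
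\[
\tau(X,\Delta)\otimes\O_X(L+nM)
\]
is globally generated.

This theorem has been extended to asymptotic test ideals \cite{Mus,Sat} and to mixed characteristic \cite{HLS}, in each case by way of Castelnuovo--Mumford regularity and without lowering the coefficient $n$. On the other hand, Gu, Zhang and Zhang \cite{GZZ} showed that if $M$ is only ample, then no coefficient depending only on $n$ works, even for $\Delta=0$ on smooth surfaces.

In this paper we find the best coefficient for each $(X,M)$ and each closed point $x\in X$. Let $\theta_x(X,M)$ be the infimum of the numbers $a/(p^e-1)$ such that $F^e_*\O_X(aM)$ is globally generated at $x$. This is the reciprocal of the Frobenius--Seshadri constant of Musta\c{t}\u{a} and Schwede \cite{MS}.

\begin{theorem*}[Theorem \ref{thm.Exact}]
Suppose that $X$ is a normal projective variety, $M$ is any ample Cartier divisor, $x\in X$ is a closed point and $t\geq 0$ is a real number. The following are equivalent.
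\begin{itemize}
\item[(a)] $t\geq\theta_x(X,M)$.
\item[(b)] For every pair $(X,\Delta)$ and every Cartier divisor $L$ such that $L-K_X-\Delta-tM$ is big and nef, $\tau(X,\Delta)\otimes\O_X(L)$ is globally generated at $x$.
\end{itemize}
\end{theorem*}

When the index of $K_X+\Delta$ is prime to $p$, the generating sections can be taken from Schwede's subspace $S^0$. The implication (a)$\Rightarrow$(b) adapts the argument of \cite[Theorem 3.1]{MS}, which treats adjoint line bundles on smooth varieties; Murayama \cite{Mur19,Mur24} has extended that argument to singular varieties. The new point is the converse. We use Bourbaki sequences \cite[VII, \S4.9]{Bou} to pass from a Frobenius pushforward, which has large rank, to a twisted test ideal with the same fiber at $x$ and no new sections.

It remains to estimate $\theta_x(X,M)$. For globally generated $M$ the known bound is $n$, cf.\ \cite[Remark 2.13]{MS}, and this gives back Schwede's theorem. We improve it without any assumption on the singularities.

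\begin{theorem*}[Theorem \ref{thm.HK}]
If $M$ is ample and globally generated, then
\[
\theta_x(X,M)\leq n-1+\frac{\eHK(\O_{X,x})}{M^n}.
\]
\end{theorem*}

The right side is at most $n$. It is less than $n$ if $X$ is $F$-rational and $(X,\O_X(M))$ is not $(\bP^n,\O(1))$, and at a smooth point it equals $n-1+1/M^n$. The bound is attained for all values of $n$ and $M^n$. For very ample divisors on smooth varieties, a whole copy of $M$ can be removed.

\begin{theorem*}[Theorem \ref{thm.VeryAmple}]
Suppose that $X$ is a smooth projective variety of dimension $n\geq2$, that $M$ is very ample, and that $(X,\O_X(M))\not\cong(\bP^n,\O(1))$. If $\Delta\geq0$ is a $\bQ$-divisor and $L$ is a Cartier divisor with $L-K_X-\Delta$ big and nef, then
\[
\tau(X,\Delta)\otimes\O_X(L+(n-1)M)
\]
is globally generated.
\end{theorem*}

Here $n-1$ cannot be replaced by a smaller real number, smoothness cannot be dropped, and ``very ample'' cannot be weakened to ``ample and globally generated''; see Section \ref{sec.Examples}. The proof studies Newton polygons of tangent hyperplane sections. This settles every case except that of certain points on surfaces of degree $p^e+1$ in $\bP^3$. If the bound failed at such a point, we show that it would fail by at least twice as much at another point of the same surface, which leads to a contradiction.

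Along the way we bound $\theta_x(X,M)$, for an arbitrary ample $M$, by the degrees and multiplicities of the subvarieties through $x$ (Theorem \ref{thm.Degrees}). In Section \ref{sec.Comments} we extend the generation statements to $F$-finite fields and deduce the bound $n-1$ for multiplier ideals in characteristic zero.

\section{Preliminaries}\label{sec.Prelim}

Until Section \ref{sec.Comments} we work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, $F$ is the absolute Frobenius, and $q=p^e$. A \emph{pair} $(X,\Delta)$ consists of a normal projective variety of positive dimension and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. Its \emph{index} is the Cartier index of $K_X+\Delta$.

\subsection{Test ideals}
We use the notation of \cite[Section 2]{Sch}. Thus $\tau(\omega_X,\Gamma)$ is the parameter test module of a $\bQ$-Cartier divisor $\Gamma$, we have $\tau(X,\Delta)=\tau(\omega_X,K_X+\Delta)$, and $\Phi^e\colon F^e_*\omega_X\to\omega_X$ is the trace. The submodule $\tau(\omega_X)=\tau(\omega_X,0)$ of $\omega_X$ equals $\omega_X$ on the smooth locus. We need the following facts.

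\begin{itemize}
\item[(T1)] $\tau(\omega_X,\Gamma+A)=\tau(\omega_X,\Gamma)\otimes\O_X(-A)$ for $A$ Cartier \cite[Section 2]{Sch}.
\item[(T2)] $\Phi^e(F^e_*\tau(\omega_X,\Gamma))=\tau(\omega_X,\Gamma/q)$. This is the transformation rule for finite maps, applied to $F^e$; see \cite[Lemma 4.4]{ST}.
\item[(T3)] If $L$ and $(q-1)(K_X+\Delta)$ are Cartier, there is a surjection
\[
F^e_*\big(\tau(X,\Delta)\otimes\O_X(L+(q-1)(L-K_X-\Delta))\big)\to\tau(X,\Delta)\otimes\O_X(L).
\]
For $e$ large and divisible, its image on global sections is a fixed subspace $S^0(X,\tau(X,\Delta)\otimes\O_X(L))$. This subspace can only shrink when $\Delta$ increases \cite[Definition 4.1, Lemma 4.2]{Sch}.
\item[(T4)] If $G$ is $\bR$-Cartier and $G-K_X-\Delta$ is big and nef, then there is a pair $(X,\Delta')$ of index prime to $p$ such that $\Delta'\geq\Delta$, $\tau(X,\Delta')=\tau(X,\Delta)$, and $G-K_X-\Delta'$ is ample.
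\end{itemize}

Fact (T4) is the perturbation in the proof of \cite[Corollary 4.5]{Sch}. One first adds a small effective divisor to $\Delta$ to achieve ampleness. One then adds $(D+K_X+\Delta)/(q-1)$, where $D\geq -K_X$ is Cartier and $q\gg0$.

\subsection{Frobenius jets}
Let $X$ be a projective scheme, $M$ an ample Cartier divisor, and $x$ a closed point with ideal $\m$. We trivialize $\O_X(M)$ near $x$, so that sections of its powers become elements of $\O_{X,x}$.

\begin{definition}
For a coherent sheaf $\sF$ and an $\m$-primary ideal $I\subseteq\O_{X,x}$, let $r(\sF,I)$ be the least integer $r\geq0$ such that
\[
H^0(X,\sF(aM))\to\sF_x/I\sF_x
\]
is surjective for all $a\geq r$. For a closed subscheme $Y\subseteq X$ put
\[
\theta_x(Y)=\theta_x(Y,M)=\limsup_{q\to\infty}\frac{r(\O_Y,\m^{[q]})}{q}.
\]
\end{definition}

Note that $H^0(X,\sF)$ surjects onto $\sF_x/\m^{[q]}\sF_x$ exactly when $F^e_*\sF$ is globally generated at $x$. The next lemma shows that the definition agrees with the one in the introduction.

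\begin{lemma}[{cf.\ \cite[Lemma 2.5]{MS}}]
Call $(a,q)$ \emph{good} if $a\geq0$ and $H^0(X,\O_X(aM))$ surjects onto $\O_{X,x}/\m^{[q]}$. Then $\theta_x(X)$ is the infimum of $a/(q-1)$ over all good $(a,q)$ with $q>1$.
\end{lemma}

\begin{proof}
If $(a,q)$ is good, then by Nakayama's lemma the sections of $aM$ generate $\O_{X,x}$ over its subring of $q$-th powers. So if $(a',q')$ is also good, then $(a+qa',qq')$ is good. Fix a good $(a,q_0)$ with $q_0>1$. By induction, $(a\frac{q_0^j-1}{q_0-1},q_0^j)$ is good for all $j\geq1$. Writing $q=q_1q_0^j$ with $q_1<q_0$, we obtain
\[
r(\O_X,\m^{[q]})\leq r(\O_X,\m^{[q_0]})+aq/(q_0-1).
\]
Hence $\theta_x(X)\leq a/(q_0-1)$. The other inequality holds because $(r(\O_X,\m^{[q]}),q)$ is good.
\end{proof}

\begin{lemma}\label{lem.Support}
If $\Supp\sF\subseteq\Supp\sG$, then there is a constant $c$ such that $r(\sF,I)\leq r(\sG,I)+c$ for all $I$. In particular, $\theta_x(Y)$ is monotone in $Y$, and it is the maximum of its values on the reduced irreducible components of $Y$ through $x$.
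\end{lemma}

\begin{proof}
The class of coherent sheaves for which such a constant exists contains all $\sG(jM)$ and is closed under quotients. It is closed under extensions by Serre vanishing. Let $\sF'\subseteq\sF$ be a maximal subsheaf in this class. If $\sF'\neq\sF$, then $\mathcal Hom(\sG,\sF/\sF')\neq0$ by the assumption on supports. So there is a nonzero map $\sG(-jM)\to\sF/\sF'$ for some $j$, and the preimage in $\sF$ of its image contradicts maximality.
\end{proof}

\begin{lemma}\label{lem.Cut}
Let $V\subseteq X$ be a subvariety through $x$. Let $0\neq f\in H^0(V,\O_V(cM))$ vanish at $x$, with zero scheme $W$. Then, uniformly in the $\m$-primary ideal $I\subseteq\O_{V,x}$,
\[
r(\O_V,I)\leq\max_{j\geq0,\ f^j\notin I}\big(cj+r(\O_W,I:f^j)\big)+O(1).
\]
In particular, $\theta_x(V)\leq c+\theta_x(W)$. If $M$ is globally generated, then $\theta_x(Y)\leq\dim Y$ for every nonempty closed subscheme $Y$.
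\end{lemma}

\begin{proof}
Filter $\O_{V,x}/I$ by the powers of $f$. Multiplication by $f^j$ maps $\O_{V,x}/((I:f^j)+(f))$ onto the $j$-th graded piece. Sections of $\O_W(aM)$ lift to $V$ once $a$ exceeds a fixed constant. This gives the inequality.

For $I=\m^{[q]}$ only $j<q$ occurs, and $I:f^j\supseteq I$, so $\theta_x(V)\leq c+\theta_x(W)$. If $M$ is globally generated and $\dim V>0$, we can find such an $f$ with $c=1$. The last assertion follows by induction and Lemma \ref{lem.Support}.
\end{proof}

We write $\res(g)$ for the coefficient of $(y_1\cdots y_n)^{q-1}$ in a polynomial $g\in k[y_1,\dots,y_n]$. The pairing $(g,g')\mapsto\res(gg')$ on $k[y_1,\dots,y_n]/(y_1^q,\dots,y_n^q)$ is perfect.

\section{Some first computations}\label{sec.Examples}

The following examples show what can be hoped for. By Theorem \ref{thm.Exact} below, each lower bound for $\theta_x$ produces test ideals whose twists are not globally generated.

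\begin{example}[{cf.\ \cite[Section 4]{MS}}]\label{ex.Cone}
Let $X$ be the $n$-dimensional cone over a rational normal curve of degree $\delta\geq1$, and let $M$ be a hyperplane section. This is the toric variety of the simplex $u_i\geq0$, $u_1/\delta+u_2+\dots+u_n\leq1$. Let $x$ be the smooth point corresponding to the origin. The sections of $aM$ are spanned by the monomials $y^u$ with $u_1/\delta+u_2+\dots+u_n\leq a$. Hence $M^n=\delta$ and $\theta_x(X)=n-1+1/\delta$. For $\delta=1$ we get $\theta_x(\bP^n)=n$.
\end{example}

\begin{example}\label{ex.Scroll}
Suppose that $X\subseteq\bP^N$ contains a linear space $\bP^{n-1}$ through $x$, as does the Segre embedding of $\bP^1\times\bP^{n-1}$. Then $\theta_x(X)\geq n-1$ by Lemma \ref{lem.Support}.
\end{example}

\begin{example}\label{ex.Wild}
Let $\delta>1$ be a power of $p$, and put $J=(y_1^\delta,\dots,y_n^\delta)\subseteq k[y_0,\dots,y_n]$. In the total space of $\O_{\bP^n}(2)$, with fiber coordinate $z$, let $X$ be given by
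\[
z^\delta+\lambda y_0^{2\delta-1}y_1+zH+G=0,
\]
where $\lambda\in k$, $H\in J_{2\delta-2}$ and $G\in J_{2\delta}$ are general. Over each chart $y_i\neq0$ with $i\geq1$, this linear system contains $1$ and all affine coordinates, so $X$ is smooth there by Bertini's theorem. There is a single point $x$ over $[1:0:\dots:0]$, and it is smooth since $\lambda\neq0$. Every component of $X$ is finite and surjective over $\bP^n$, so it contains $x$. Thus $X$ is a smooth projective variety. The pullback $M$ of a hyperplane is ample and globally generated, with $M^n=\delta$.

At $x$ we have $\m^{[\delta]}=(y_1,y_2^\delta,\dots,y_n^\delta)$. So for $q\geq\delta$, the scheme $Z$ defined by $\m^{[q]}$ is a complete intersection of $n$ divisors whose sum is $aM$, where $a=(n-1+1/\delta)q$. As in the Cayley--Bacharach theorem, the Koszul complex gives a map
\[
H^0(Z,\omega_X(aM)|_Z)\to H^n(X,\omega_X)
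\]
which kills $H^0(X,\omega_X(aM))$. This map is dual to $H^0(X,\O_X)\to H^0(Z,\O_Z)$, so it is nonzero. Therefore $r(\omega_X,\m^{[q]})>a$, and $\theta_x(X)\geq n-1+1/\delta$ by Lemma \ref{lem.Support}. Equality holds by Theorem \ref{thm.HK} below.
\end{example}

\section{The optimal coefficient}

We begin with a form of Bourbaki's construction that keeps track of a fiber and of global sections.

\begin{lemma}\label{lem.Bourbaki}
Let $X$ be a normal projective variety of dimension at least $2$, let $x$ be a closed point, and let $\sE\neq0$ be a torsion-free coherent sheaf. Then $\sE$ has a torsion-free quotient $\sI$ of rank one such that $\sE\otimes k(x)\to\sI\otimes k(x)$ is bijective and $H^0(X,\sE)\to H^0(X,\sI)$ is surjective.
\end{lemma}

\begin{proof}
By induction it is enough to lower the rank by one when it is at least $2$. Choose a very ample $H$ such that $\m\sE(H)$ is globally generated and $H^1(X,\O_X(-H))=0$. This is possible by the lemma of Enriques--Severi--Zariski \cite[III.7.8]{Har}.

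Outside a closed set of codimension at least $2$, the sheaf $\m\sE$ equals $\sE$ and is locally free of rank at least $2$. By a dimension count, a general section of $\m\sE(H)$ therefore makes $\O_X(-H)$ a subbundle of $\sE$ outside codimension $2$. The saturation of $\O_X(-H)$ in $\sE$ is torsion-free and agrees with $\O_X(-H)$ in codimension one. Since $X$ is normal, the two are equal. So $\sE'=\sE/\O_X(-H)$ is torsion-free. It has the same fiber at $x$ as $\sE$ because $\O_X(-H)\subseteq\m\sE$, and its sections lift to $\sE$ by the choice of $H$.
\end{proof}

\begin{theorem}\label{thm.Exact}
Suppose that $X$ is a normal projective variety of dimension $n\geq1$, $M$ is an ample Cartier divisor, $x$ is a closed point and $t\geq0$ is a real number. The following are equivalent.
\begin{itemize}
\item[(a)] $t\geq\theta_x(X,M)$.
\item[(b)] For every pair $(X,\Delta)$ and every Cartier divisor $L$ such that $L-K_X-\Delta-tM$ is big and nef, $\tau(X,\Delta)\otimes\O_X(L)$ is globally generated at $x$.
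\item[(c)] The conclusion of (b) holds whenever $L-K_X-\Delta-tM$ is ample and the index of $(X,\Delta)$ is prime to $p$.
\end{itemize}
If these conditions hold and the index in (b) is prime to $p$, then $S^0(X,\tau(X,\Delta)\otimes\O_X(L))$ generates the sheaf at $x$.
\end{theorem}

\begin{proof}
Assume (a). We prove (b) and the last assertion. Put $N=L-K_X-\Delta$. By (T4) and the monotonicity in (T3), we may assume that the index is prime to $p$ and that $N-tM$ is ample. Choose a rational number $t'>t$, with denominator prime to $p$, such that $N-t'M$ is ample. For $e$ large and divisible, $a=(q-1)t'$ is an integer with $a\geq r(\O_X,\m^{[q]})$, and
\[
\tau(X,\Delta)\otimes\O_X(L+(q-1)(N-t'M))
\]
is globally generated. The source of the surjection in (T3) is then a quotient of a direct sum of copies of $F^e_*\O_X(aM)$, so it is globally generated at $x$. Hence $S^0$ generates the target at $x$.

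Clearly (b) implies (c). Now suppose that $t<\theta_x(X,M)$. We show that (c) fails. By (T4), we need not pay attention to the index.

If $n=1$, then $\theta_x(X,M)\leq1/\deg M$ by Riemann--Roch. So $x-tM$ is ample, and we take $\Delta=0$ and $L=K_X+x$, which is not generated at $x$.

Let $n\geq2$, and put $\sT=\tau(\omega_X)$. By Lemma \ref{lem.Support}, there are $q>1$ and an integer $a>tq$ such that $\sE=F^e_*(\sT(aM))$ is not globally generated at $x$. Let $\sE\to\sI$ be as in Lemma \ref{lem.Bourbaki}. Then $\sI$ is not globally generated at $x$ either.

We claim that $\sI$ is a twisted test ideal. Embed $\sI$ in $\omega_X(B)$ for some Cartier divisor $B$. We have $\mathcal Hom(\sT,\omega_X)=\O_X$, because $X$ is normal and $\sT=\omega_X$ in codimension one. So duality for $F^e$ gives
\[
\Hom(\sE(-B),\omega_X)=\Hom(\sT(aM-qB),\omega_X)=H^0(X,\O_X(qB-aM)).
\]
Thus our map $\sE(-B)\to\omega_X$ is multiplication by the equation of a divisor $D\in|qB-aM|$, followed by $\Phi^e$. By (T1) and (T2), its image is
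\[
\sI(-B)=\Phi^e\big(F^e_*\tau(\omega_X,D)\big)=\tau(\omega_X,D/q).
\]
Choose a Cartier divisor $A\geq K_X$, and put $\Delta=A-K_X+D/q$ and $L=A+B$. By (T1),
\[
\tau(X,\Delta)\otimes\O_X(L)=\tau(\omega_X,A+D/q)\otimes\O_X(A+B)=\sI.
\]
Finally $L-K_X-\Delta=B-D/q\sim_{\bQ}(a/q)M$, and $a/q>t$. So (c) fails.
\end{proof}

\section{Upper bounds for the coefficient}

In this section $X$ is a projective variety of dimension $n\geq1$, not necessarily normal, and $M$ is an ample Cartier divisor.

\subsection{Degrees of subvarieties}
For real numbers $0<\beta_1\leq\dots\leq\beta_d$, let $\Psi_d\colon[0,\infty)\to\bR$ be the continuous function with $\Psi_d(0)=0$ which has slope $1/\beta_i$ on $[i-1,i]$ and is constant on $[d,\infty)$. We say that a closed subscheme $Y$ \emph{has type $(\beta_1,\dots,\beta_d)$} if
\[
r(\O_Y,\m^{[q]}+\m^b)\leq q\Psi_d(b/q)+o(q)
\]
uniformly in $b\geq1$. Taking $b$ large, we see that then $\theta_x(Y)\leq\sum1/\beta_i$. A finite scheme has the empty type, with $\Psi_0=0$.

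The number $b/q$ plays the role of the local discrepancy in Helmke's work \cite{Hel} on Fujita's conjecture. The $\beta_i$ should be compared with the successive minima of \cite{FL}.

\begin{lemma}\label{lem.Type}
Let $V\ni x$ be a subvariety of dimension $d\geq1$. Suppose that a nonzero section $f$ of $\O_V(cM)$, with $c\geq1$, lies in $\m^\nu\O_{V,x}$, where $\nu\geq\beta_dc$. If the components through $x$ of its zero scheme $W$ have type $(\beta_1,\dots,\beta_{d-1})$, then $V$ has type $(\beta_1,\dots,\beta_d)$.
\end{lemma}

\begin{proof}
The maximal ideal of $\O_{V,x}$ has a reduction with $d$ generators. Hence $\m^{dq+c'}\subseteq\m^{[q]}$ in this ring, for a constant $c'$. We may therefore assume that $b\leq dq+c'$.

Put $I=\m^{[q]}+\m^b$. If $f^j\notin I$, then $\nu j<b$ and $I:f^j\supseteq\m^{[q]}+\m^{b-\nu j}$. Lemmas \ref{lem.Cut} and \ref{lem.Support} give
\[
r(\O_V,I)\leq\max_{\nu j<b}\Big(cj+q\Psi_{d-1}\big(\tfrac{b-\nu j}{q}\big)\Big)+o(q).
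\]
We have $\Psi_{d-1}\leq\Psi_d$ and $cj\leq\nu j/\beta_d$, and $\Psi_d$ has slope at least $1/\beta_d$ on $[0,d]$. So each term in the maximum is at most $q\Psi_d(b/q)+c'/\beta_d$.
\end{proof}

\begin{theorem}\label{thm.Degrees}
Let $0<\beta_1\leq\dots\leq\beta_n$. Suppose that $M^d\cdot V\geq\beta_d^{\,d}\mult_xV$ for every subvariety $V\ni x$ of each dimension $d\geq1$. Then $X$ has type $(\beta_1,\dots,\beta_n)$. In particular,
\[
\theta_x(X,M)\leq\frac1{\beta_1}+\dots+\frac1{\beta_n}.
\]
\end{theorem}

\begin{proof}
It is enough to prove this with all $\beta_i$ multiplied by an arbitrary factor in $(0,1)$. So we may assume that the inequalities in the hypothesis are strict. For each $V$ and for $c\gg0$, the dimension of $H^0(V,\O_V(cM))$ then exceeds the length of $\O_{V,x}/\m^{\lceil\beta_dc\rceil}$. Hence a section as in Lemma \ref{lem.Type} exists, and we conclude by induction on $\dim V$.
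\end{proof}

We record a special case for later use.

\begin{corollary}\label{cor.Surface}
Let $S\ni x$ be a surface, and let $0\neq h\in H^0(S,\O_S(M))$ lie in $\m^m$, with $m\geq2$. Let $l\in\{m+1,m+2\}$, and suppose that $M\cdot W\geq\frac lm\mult_xW$ for each component $W$ of $\{h=0\}$ through $x$. Then $S$ has type $(l/m,m)$. If $l=m+2$, then $\theta_x(S)\leq1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm.Degrees} to the curves $W$, and then Lemma \ref{lem.Type}. For $m\geq2$ we have $\frac lm\leq m$ and $\frac m{m+2}+\frac1m\leq1$.
\end{proof}

\subsection{Globally generated divisors}
Recall that the Hilbert--Kunz multiplicity $\eHK(\O_{X,x})$ is the limit of $q^{-n}\dim_k\O_{X,x}/\m^{[q]}$. It equals $1$ at a smooth point.

\begin{theorem}\label{thm.HK}
If $M$ is ample and globally generated, then
\[
\theta_x(X,M)\leq n-1+\frac{\eHK(\O_{X,x})}{M^n}.
\]
\end{theorem}

\begin{proof}
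Choose sections $y_0,\dots,y_n$ of $M$ without common zeros, such that $y_1,\dots,y_n$ vanish at $x$. They define a finite map $X\to\bP^n$ of degree $\delta=M^n$. Trivialize $M$ by $y_0$. Let $B$ be the coordinate ring of $\{y_0\neq0\}$, which is a finite module of rank $\delta$ over $P=k[y_1,\dots,y_n]$. Fix $b_1,\dots,b_\delta\in B$ linearly independent over $P$, and fix $0\neq f\in P$ with $fB\subseteq\bigoplus Pb_i$. Let $Y\subset X$ be the scheme-theoretic closure of $\operatorname{Spec}B/fB$. The error terms below depend only on these choices.

Given $q>1$, put $a=r(\O_X,\m^{[q]})-1$. There is a nonzero linear form $\eta$ on $\O_{X,x}/\m^{[q]}$ that kills all sections of $aM$. We view $\eta$ as a linear form on $B$. If $\eta(fB)=0$, then
\[
a\leq r(\O_Y,\m^{[q]})+O(1)\leq(n-1)q+o(q)
\]
by Serre vanishing and Lemma \ref{lem.Cut}. So assume that $\eta(fB)\neq0$.

There are polynomials $g_i\in P$, not all zero and with all exponents less than $q$, such that $\eta(ub_i)=\res(ug_i)$ for all $u\in P$. Now $ub_i$ is a section of $aM$ whenever $\deg u\leq a-O(1)$. Therefore $\deg g_i\leq nq-a+O(1)$.

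Let $K$ be the fraction field of $P$, and let $g\colon k(X)\to K$ be the $K$-linear map with $g(b_i)=g_i$. Consider the $\delta\times\delta$ matrix $G=(g(fb_ib_j))$. Its entries are fixed $P$-linear combinations of the $g_i$. Since $k(X)$ is a field and $g\neq0$, the matrix is nonsingular, and
\[
\deg\det G\leq\delta(nq-a)+O(1).
\]

We estimate in two ways the rank $\rho$ of $G$ as a $k$-linear endomorphism of $(P/(y_1^q,\dots,y_n^q))^{\delta}$. For $u,v\in P^\delta$ we have
\[
\res(u^TGv)=\eta\Big(f\cdot\sum u_ib_i\cdot\sum v_jb_j\Big).
\]
This bilinear form factors through $\O_{X,x}/\m^{[q]}$, so $\rho\leq\dim_k\O_{X,x}/\m^{[q]}$.

A linear change of $y_1,\dots,y_n$ preserves the ideal $(y_1^q,\dots,y_n^q)$. So we may assume that $\det G$ is not identically zero on the $y_n$-axis. If $Q$ is the cokernel of $G$ on $P^\delta$, then $Q/(y_1,\dots,y_{n-1})Q$ has dimension at most $\deg\det G$. Filtering by monomials in $y_1,\dots,y_{n-1}$, we get
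\[
\delta q^n-\rho=\dim_kQ/(y_1^q,\dots,y_n^q)Q\leq q^{n-1}\deg\det G.
\]
The two estimates together give
\[
\dim_k\O_{X,x}/\m^{[q]}\geq\delta q^{n-1}\big(a-(n-1)q-O(1)\big).
\]
Divide by $\delta q^n$ and let $q\to\infty$.
\end{proof}

Examples \ref{ex.Cone} and \ref{ex.Wild} show that the bound is sharp. One consequence is that bigness can usually be dropped from Schwede's theorem. For $\Delta=0$, $L=K_X$ and $M$ very ample on a smooth variety, the following is a theorem of Smith \cite{Smi00}.

\begin{corollary}
Suppose that $X$ is $F$-rational, meaning that parameter ideals in its local rings are tightly closed. Let $M$ be ample and globally generated, with $(X,\O_X(M))\not\cong(\bP^n,\O(1))$. Then $\theta_x(X,M)<n$ for all $x$. Consequently $\tau(X,\Delta)\otimes\O_X(L+nM)$ is globally generated whenever $L-K_X-\Delta$ is nef.
\end{corollary}

\begin{proof}
Let $J=(y_1,\dots,y_n)\subseteq\O_{X,x}$, with the $y_i$ as in the last proof. Then
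\[
\eHK(\m)\leq\eHK(J)=e(J)\leq M^n.
\]
If equality holds throughout, then $\m$ lies in the tight closure of $J$ by \cite[Theorem 8.17]{HH}. In that case $\m=J$, so $M^n=1$ and $X\to\bP^n$ is an isomorphism. Otherwise Theorem \ref{thm.HK} gives $\theta_x(X,M)<n$, and we apply Theorem \ref{thm.Exact}.
\end{proof}

\section{Very ample divisors on smooth varieties}

\begin{theorem}\label{thm.VeryAmple}
Suppose that $X$ is a smooth projective variety of dimension $n\geq2$, that $M$ is very ample, and that $(X,\O_X(M))\not\cong(\bP^n,\O(1))$. Then $\theta_x(X,M)\leq n-1$ for every closed point $x$.

Consequently, for every pair $(X,\Delta)$ and every Cartier divisor $L$ with $L-K_X-\Delta$ big and nef, $\tau(X,\Delta)\otimes\O_X(L+(n-1)M)$ is globally generated. It is generated by $S^0$ if the index is prime to $p$.
\end{theorem}

The second paragraph follows from the first by Theorem \ref{thm.Exact}. For the rest of the section, $X\subseteq\bP^N$ is embedded by $|M|$, so $N>n$ and $\deg X\geq2$.

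We trivialize $M$ near $x$ by a linear form $y_0$. A section of $aM$ is then also a section of $a'M$ for all $a'\geq a$. By \emph{linear coordinates} we mean linear forms $y_1,\dots,y_n$ that generate $\m$. We expand sections as power series in these coordinates. The \emph{lowest form} of a nonzero power series is its nonzero homogeneous part of least degree.

The component $S$ through $x$ of $\{y_3=\dots=y_n=0\}\subseteq X$ is a surface which is smooth at $x$. We call it a \emph{coordinate surface}. Every $2$-plane in the space with coordinates $y_1,\dots,y_n$ gives one, after a linear change of coordinates. By Lemma \ref{lem.Cut},
\begin{equation}\label{eq.Slice}
\theta_x(X)\leq n-2+\theta_x(S).
\end{equation}

\subsection{Newton polygons}
A \emph{vertex} of $s\in k[[y_1,y_2]]$ is a vertex of its Newton polygon. Equivalently, it is the exponent of the initial monomial of $s$ for some positive weights with irrational ratio. We use initial monomials as in the theory of Newton--Okounkov bodies; compare the toric computation in \cite[Section 4]{MS}.

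\begin{lemma}\label{lem.Newton}
Let $S$ be a coordinate surface, and let $a\geq1$.
\begin{itemize}
\item[(a)] If a section of $\O_S(aM)$ has a vertex $(j,j)$ with $j\geq1$, then $\theta_x(S)\leq\max(1,a/j)$.
\item[(b)] If a section of $\O_S(aM)$ has a vertex $(i,j)$ with $i,j\geq a$, then $\theta_x(S)\leq1$.
\item[(c)] If a section $h$ of $\O_S(M)$ has order $m\geq2$, and $h(0,y_2)$ has finite order $l\geq m+2$, then $\theta_x(S)\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix weights for which the section $s$ has initial monomial $(y_1y_2)^j$. Given $0\leq u_1,u_2<q$, put $c=\lfloor\min(u_1,u_2)/j\rfloor$. The section $s^cy_1^{u_1-cj}y_2^{u_2-cj}$ has initial monomial $y_1^{u_1}y_2^{u_2}$. Its degree is at most $ca+j+q-cj\leq\max(1,a/j)q+j$. These sections form a basis of $\O_{S,x}/\m^{[q]}$.

(b) If $i\leq j$, multiply by $y_1^{j-i}$ and apply (a). The other case is symmetric.

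(c) By (b) we may assume that all vertices of $h$ lie on the axes. They are then $(m,0)$ and $(0,l)$. Let $v$ be the valuation of a branch of $\{h=0\}$ at $x$. Both $v(y_1)$ and $v(y_2)$ are finite. The least value of $v$ on the monomials of $h$ must be attained at least twice, so
\begin{equation}\label{eq.Branch}
m\,v(y_1)=l\,v(y_2).
\end{equation}
For a component $W$ of $\{h=0\}$ through $x$, summing over its branches gives
\[
M\cdot W\geq\sum v(y_1)=\tfrac lm\sum v(y_2)=\tfrac lm\mult_xW.
\]
Now apply Corollary \ref{cor.Surface}.
\end{proof}

\begin{proposition}\label{prop.Reduction}
Suppose that $\theta_x(X)>n-1$. Then $X$ is a surface in $\bP^3$. In suitable linear coordinates, the equation $h$ of its tangent plane at $x$ has lowest form $y_1^m$ for some $m\geq2$, and $h(0,y_2)$ has order $m+1$.
\end{proposition}

\begin{proof}
By \eqref{eq.Slice}, the hypotheses of Lemma \ref{lem.Newton}(b) and (c) hold on no coordinate surface. We first note the following.
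\begin{itemize}
\item[($*$)] If a linear form $h\in\m$ has nonzero restriction to a linear subspace of the coordinate space, then the lowest form of this restriction is a power of a form of degree one.
\end{itemize}
Otherwise the lowest form has two independent linear factors on some $2$-plane, without vanishing there identically. Taking these factors as coordinates gives a vertex $(i,j)$ with $i,j\geq1$, which (b) excludes.

\smallskip
\emph{Step 1: $X$ contains no linear space $\Lambda\cong\bP^{n-1}$ through $x$.}
Suppose that it does. The linear forms vanishing on $\Lambda$ generate $\O_X(M-\Lambda)$. If this bundle were trivial on $\Lambda$, some hyperplane section would be $\Lambda+R$ with $R$ disjoint from $\Lambda$. This is impossible, since $\deg X\geq2$ and hyperplane sections are connected. So the bundle is ample on $\Lambda$, and we can choose $R$ passing through $x$ and not containing $\Lambda$.

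Take linear coordinates in which $\Lambda$ is $\{y_1=0\}$ near $x$. The hyperplane section $\Lambda+R$ has equation $y_1g$, where $g(0)=0$ and $g|_{y_1=0}\neq0$. For a general choice of the $y_2$-axis, its restriction to the coordinate surface has a vertex $(1,j)$ with $j\geq1$. This contradicts (b).

\smallskip
Let $U$ be the space of linear forms lying in $\m^2$. It has dimension $N-n\geq1$.

\smallskip
\emph{Step 2: we may assume that the lowest form of every nonzero $h\in U$ is a scalar multiple of a power of $y_1$.}
By ($*$), each such lowest form is a power of a form of degree one. Suppose that $h,h'\in U$ have lowest forms $y_1^m$ and $y_2^{m'}$ in some linear coordinates. Then the section $hh'$ of $2M$ has the vertex $(m,m')$, with $m,m'\geq2$. This contradicts (b).

\smallskip
\emph{Step 3: if $h\in U$ has order $m$, then $h|_{y_1=0}$ has order $m+1$.}
By (c), applied with a general $y_2$-axis, the only other possibility is that $y_1$ divides $h$. The same holds with $y_1$ replaced by $y_1+u$, for any $u\in U$. This replacement does not change $h|_{y_1=0}$ in degrees at most $m+1$, because $u\in\m^2$ and $2m\geq m+2$.

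So if the claim fails, then $h$ is divisible by the prime element $y_1+u$ for every $u\in U$. For fixed $u$, two of the elements $y_1+\lambda u$ with $\lambda\in k$ must then be associates, and it follows that $y_1$ divides $u$. Thus the component of $\{y_1=0\}$ through $x$ lies in the zero set of the $(N-n+1)$-dimensional space $ky_1+U$. It is therefore a linear space of dimension $n-1$, contrary to Step 1.

\smallskip
\emph{Step 4: $N=n+1$.}
Otherwise, by Step 2, there are $h,h'\in U$ of orders $m<m'$. Choose a general $y_2$-axis. By Step 3, the vertices of $h$ on the coordinate surface are $(m,0)$ and $(0,m+1)$, and similarly for $h'$. Give $y_2$ weight $1$, and give $y_1$ an irrational weight between $\frac{m'+1}{m'}$ and $\frac{m+1}{m}$. Then $hh'$ has initial monomial $y_1^my_2^{m'+1}$, which contradicts (b).

\smallskip
\emph{Step 5: $n=2$.}
Let $h$ span $U$, and suppose that $n\geq3$. By ($*$) we may assume that the lowest form of $h|_{y_1=0}$ is $y_2^{m+1}$. If $h|_{y_1=y_2=0}$ were nonzero, it would have order at least $m+2$. This would contradict (c), for the plane spanned by the $y_1$-axis and a general line $\ell$ in $\{y_1=y_2=0\}$. Hence
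\[
h\equiv y_1g_1+y_2g_2\mod(y_1,y_2)^2,
\]
where $g_i\in k[[y_3,\dots,y_n]]$ and $g_i(0)=0$. If $g_i\neq0$, then $h$ has a vertex $(1,j)$ with $j\geq1$ on the plane spanned by the $y_i$-axis and $\ell$. So $h\in(y_1,y_2)^2$.

The hyperplane $\{h=0\}$ is therefore tangent to the hypersurface $X$ along a projective variety of positive dimension. Take $h$ as one of the homogeneous coordinates. On this variety, all partial derivatives of the equation of $X$ vanish except possibly the one with respect to $h$. That one has positive degree, so it also vanishes at some point. This contradicts the smoothness of $X$.
\end{proof}

\subsection{Surfaces in $\bP^3$}

\begin{proposition}\label{prop.Cusp}
Let $X\subset\bP^3$ be a smooth surface of degree $\delta\geq2$ with $\theta_x(X)>1$. Then $m=\delta-1$ is a power of $p$ greater than $1$. Moreover, there are homogeneous coordinates $y_0,y_1,y_2,h$ in which $x=[1:0:0:0]$ and the plane section $X\cap\{h=0\}$ is the curve
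\[
y_0y_1^m+y_2^{m+1}=0.
\]
\end{proposition}

\begin{proof}
Take $y_1,y_2,h$ and $m$ as in Proposition \ref{prop.Reduction}. The vertices of $h$ are $(m,0)$ and $(0,m+1)$, so \eqref{eq.Branch} holds with $l=m+1$. The multiplicity $v(y_2)$ of each branch is thus divisible by $m$. Since $h$ has order $m$, we can write the plane section as $C+C'$, where $C$ is integral, $\mult_xC=m$ and $x\notin C'$. Also $\deg C\geq v(y_1)=m+1$.

By Corollary \ref{cor.Surface}, we must have $\deg C=m+1$, and $X$ has type $(\frac{m+1}m,m)$. The plane curve $C$ has an affine equation
\[
c=y_1^m+c_{m+1}(y_1,y_2),
\]
where $c_{m+1}$ is a form of degree $m+1$ in which $y_2^{m+1}$ occurs. Since $X$ is smooth at $x$, the elements $h$ and $c$ of $\O_{X,x}$ differ by a unit. We write $A=\O_{X,x}/\m^{[q]}=k[y_1,y_2]/(y_1^q,y_2^q)$.

\smallskip
\emph{Step 1: $\delta=m+1$.}
Suppose that $\delta\geq m+2$. By adjunction, $C^2=(m+1)(m+2-\delta)\leq0$. The divisor $G=(m+1)M-C$ is globally generated, and $G\cdot C\geq(m+1)^2>(m+2)\mult_xC$. For any other curve $\Gamma$ through $x$,
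\[
G\cdot\Gamma=(mC+(m+1)C')\cdot\Gamma\geq m^2\mult_x\Gamma\geq(m+2)\mult_x\Gamma.
\]
So for $j\geq1$, the ample divisor $jG+M$ has Seshadri constant greater than $j(m+2)$ at $x$. Some multiple $b(jG+M)$ therefore separates $bj(m+2)$-jets at $x$ \cite[Theorem 5.1.17]{Laz}, cf.\ \cite[Section 2]{MS}. In particular, it has a section with lowest form $y_1^{bj}y_2^{bj(m+1)}$.

Multiplying by the equation of $bjC$ gives a section of $b(j(m+1)+1)M$ with lowest form $(y_1y_2)^{bj(m+1)}$. By Lemma \ref{lem.Newton}(a), $\theta_x(X)\leq1+\frac1{j(m+1)}$ for all $j$. This is a contradiction.

\smallskip
\emph{Step 2: $m$ is a power of $p$.}
Suppose not. Grade $k[y_1,y_2]$ and $A$ by giving $y_1$ weight $m+1$ and $y_2$ weight $m$. After rescaling $y_2$, the part of $h$ of least weight is $h_0=y_1^m+y_2^{m+1}$. The algebra $A$ is spanned by those products $h_0^jy_1^{u_1}y_2^{u_2}$ with $u_2\leq m$ which do not lie in $h_0^{j+1}A$. For these we have $j<q$. We will show that they satisfy
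\[
j+u_1+u_2\leq q+2m.
\]
They are the parts of least weight of the sections $h^jy_1^{u_1}y_2^{u_2}$, so these sections span $A$. This will give $\theta_x(X)\leq1$, a contradiction.

Fix such a product. Since the pairing on $A$ is perfect, there is a weighted homogeneous polynomial $g$ with $\res(gh_0^jy_1^{u_1}y_2^{u_2})\neq0$ and
\[
gh_0^{j+1}=Py_1^q+Qy_2^q
\]
for weighted homogeneous $P,Q\in k[y_1,y_2]$, not both zero. The weight of $Q$ is
\[
(2m+1)(q-1)+m(m+1)-(m+1)u_1-mu_2-mq\leq(m+1)(q+m-u_1),
\]
and that of $P$ is smaller. Let $s$ be the largest exponent of $y_1$ occurring in $P$ or $Q$. Then $s\leq q+m-u_1$, so it is enough to show that $j<s$.

Suppose that $s\leq j$, and apply the Hasse derivative of order $s$ with respect to $y_1$. It commutes with multiplication by $y_1^q$ and $y_2^q$, because $s<q$. It maps $(h_0^{j+1})$ into $(h_0)$. Hence $h_0$ divides a nonzero weighted homogeneous polynomial of the form $\alpha y_1^qy_2^i+\beta y_2^{i'}$. As $h_0$ divides no monomial, $\alpha\beta\neq0$. Comparing weights gives $(m+1)q=m(i'-i)$. So $m$ divides $q$, contrary to our assumption.

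\smallskip
\emph{Step 3: $c\in\m^{[m]}$.}
Let $\bar c$ be the sum of the terms of $c_{m+1}$ in which both exponents are at most $m-1$, so that $c\equiv\bar c$ modulo $\m^{[m]}$. Suppose that $\bar c\neq0$. Since $\theta_x(X)>1$, there are arbitrarily large $q$ for which some nonzero $g\in A$ satisfies $\res(gs)=0$ for every section $s$ of $qM$.

Put $b=2q-q/m$. As $X$ has type $(\frac{m+1}m,m)$, for large $q$ we have
\[
r(\O_X,\m^{[q]}+\m^b)\leq\Big(\frac m{m+1}+\frac{m-1}{m^2}\Big)q+o(q)<q.
\]
Thus $g\m^b\neq0$ in $A$, and so $g$ has order less than $q/m$. All exponents in the product of the lowest form of $g$ with $\bar c^{\,q/m}$ are then less than $q$. In $A$, the elements $h^{q/m}$ and $\bar c^{\,q/m}$ differ by a unit. So $gh^{q/m}$ is a nonzero element of $\m^{q+q/m}A$.

There is therefore a monomial $y^u$ of degree at most $q-q/m$ with $\res(gh^{q/m}y^u)\neq0$. But $h^{q/m}y^u$ is a section of $qM$, a contradiction.

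\smallskip
The homogeneous equation of $C$ is now $y_1^m\ell_1+y_2^m\ell_2$. Here $\ell_1$ is a linear form not vanishing at $x$, and $\ell_2$ is a linear form in $y_1,y_2$ not proportional to $y_1$. Take a suitable multiple of $\ell_2$ as the new $y_2$. Since $m$ is a power of $p$, the equation becomes $y_1^m\ell+y_2^{m+1}$ with $\ell(x)\neq0$. We take $\ell$ as the new $y_0$.
\end{proof}

Plane sections of this shape do occur, for instance at a general point of the Fermat surface of degree $m+1$. To deal with them we compare two points of the curve.

\begin{proof}[Proof of Theorem \ref{thm.VeryAmple}]
Suppose that $\theta_x(X)>n-1$. By Propositions \ref{prop.Reduction} and \ref{prop.Cusp}, $X$ is a surface of degree $\delta=m+1$ in $\bP^3$, with coordinates as in Proposition \ref{prop.Cusp}. Let $C=X\cap\{h=0\}$ and $x'=[0:1:0:0]$. Then $x'$ is a smooth point of $C$, with uniformizer $y_2$. In the local rings of $X$ at the two points,
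\[
\m_x^{[m]}=(h,y_2^m)\qquad\text{and}\qquad\m_{x'}=(h,y_2).
\]

Let $C_q\subset X$ be defined by $h^q$. The ideals $\m_x^{[mq]}=(h^q,y_2^{mq})$ and $\m_{x'}^{[q]}=(h^q,y_2^q)$ define Cartier divisors $Z$ and $Z'$ on $C_q$, supported at $x$ and $x'$. On $C_q$ we have $y_0^qy_1^{mq}=-y_2^{(m+1)q}$. So the divisor of $y_2^{mq}$ is $Z+mZ'$, and the divisor of $y_0^q$ is $(m+1)Z'$. Hence $Z-Z'\sim(m-1)qM$, and for every $a$,
\[
\O_{C_q}((a+mq)M-Z)\cong\O_{C_q}((a+q)M-Z').
\]

The ideal of $C_q$ is $\O_X(-qM)$, and $H^1(X,\O_X(jM))=H^2(X,\O_X(jM))=0$ for $j\geq\delta$. For $a\geq\delta$ it follows that
\[
H^1\big(X,\m_x^{[mq]}\otimes\O_X((a+mq)M)\big)\cong H^1\big(X,\m_{x'}^{[q]}\otimes\O_X((a+q)M)\big).
\]
These groups are the cokernels of the restriction maps from $X$ to $Z$ and to $Z'$. So whenever $r(\O_X,\m_x^{[mq]})>mq+\delta$, we have
\[
r(\O_X,\m_{x'}^{[q]})-q=r(\O_X,\m_x^{[mq]})-mq.
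\]
Divide by $q$ and take upper limits. We get
\[
\theta_{x'}(X)-1\geq m(\theta_x(X)-1)\geq2(\theta_x(X)-1)>0.
\]
The whole argument can now be repeated at $x'$, and so on. This produces points at which $\theta$ is arbitrarily large. But $\theta\leq2$ at every point by Lemma \ref{lem.Cut}. This contradiction completes the proof.
\end{proof}

\section{Further comments}\label{sec.Comments}

Schwede's theorem holds over any $F$-finite field $k$, and the implication (a)$\Rightarrow$(b) of Theorem \ref{thm.Exact} extends to that setting. Let $\bar X$ be the base change of $X$ to an algebraic closure of $k$, and let $\bar x$ be a point over $x$. In (a), replace $\theta_x(X,M)$ by $\theta_{\bar x}(\bar X,M)$.

Indeed, suppose that $a\geq r(\O_{\bar X},\m_{\bar x}^{[q]})$. The pushforward of $\O_X(aM)$ under the relative Frobenius $X\to X^{(q)}$ is globally generated at the image of $x$, since this can be checked over the algebraic closure. The map $X^{(q)}\to X$ is a finite extension of scalars, so $F^e_*\O_X(aM)$ is globally generated at $x$. This is all that the proof uses. By Lemma \ref{lem.Support}, $\theta_{\bar x}(\bar X,M)$ can be estimated by applying Theorems \ref{thm.Degrees} and \ref{thm.HK} to the reduced components of $\bar X$. Likewise, the generation statement of Theorem \ref{thm.VeryAmple} holds for smooth, geometrically connected $X$ over $k$ with $n\geq2$, $M$ very ample and $M^n>1$.

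Finally, the coefficient in Theorem \ref{thm.VeryAmple} does not depend on $p$. It therefore also improves the corresponding statement \cite[Proposition 9.4.26]{Laz} for multiplier ideals.

\begin{corollary}
Suppose that $X$ is a smooth complex projective variety of dimension $n\geq2$, that $M$ is very ample, and that $(X,\O_X(M))\not\cong(\bP^n,\O(1))$. If $\Delta\geq0$ is a $\bQ$-divisor and $L$ is a Cartier divisor with $L-K_X-\Delta$ big and nef, then $\mathcal J(X,\Delta)\otimes\O_X(L+(n-1)M)$ is globally generated.
\end{corollary}

\begin{proof}
After increasing $\Delta$ slightly, without changing $\mathcal J(X,\Delta)$, we may assume that $L-K_X-\Delta$ is ample. Spread out all the data over a finitely generated $\mathbb Z$-algebra. On a general closed fiber the hypotheses persist, including $M^n>1$, and the multiplier ideal restricts to the test ideal \cite[Theorem 3.2]{Tak}. After shrinking the base, the formation of global sections of our sheaf commutes with base change, and the cokernel of the evaluation map is flat. This cokernel vanishes on general closed fibers by Theorem \ref{thm.VeryAmple} and the discussion above. Hence it vanishes on the generic fiber.
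\end{proof}

\begin{thebibliography}{Mur24}

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[FL]{FL} M.~Fulger and V.~Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem[GZZ]{GZZ} Y.~Gu, L.~Zhang and Y.~Zhang, \emph{Counterexamples to Fujita's conjecture on surfaces in positive characteristic}, Adv. Math. \textbf{400} (2022), 108271.

\bibitem[HLS]{HLS} C.~Hacon, A.~Lamarche and K.~Schwede, \emph{Global generation of test ideals in mixed characteristic and applications}, arXiv:2106.14329.

\bibitem[Hara]{Hara} N.~Hara, \emph{A characteristic $p$ analog of multiplier ideals and applications}, Comm. Algebra \textbf{33} (2005).

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hel]{Hel} S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997).

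\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Kee]{Kee} D.~S.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Mur19]{Mur19} T.~Murayama, \emph{Seshadri constants and Fujita's conjecture via positive characteristic methods}, Ph.D. thesis, University of Michigan, 2019, arXiv:1905.03839.

\bibitem[Mur24]{Mur24} T.~Murayama, \emph{Moving Seshadri constants and effective Fujita-type conjectures}, arXiv:2408.06530.

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{The non-nef locus in positive characteristic}, arXiv:1109.3825.

\bibitem[MS]{MS} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), arXiv:1203.1081.

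\bibitem[Sat]{Sat} K.~Sato, \emph{Stability of test ideals of divisors with small multiplicity}, Math. Z. \textbf{288} (2018).

\bibitem[Sch]{Sch} K.~Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014).

\bibitem[ST]{ST} K.~Schwede and K.~Tucker, \emph{Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems}, J. Math. Pures Appl. \textbf{102} (2014), arXiv:1212.6956.

\bibitem[Smi97]{Smi97} K.~E.~Smith, \emph{Fujita's freeness conjecture in terms of local cohomology}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[Smi00]{Smi00} K.~E.~Smith, \emph{A tight closure proof of Fujita's freeness conjecture for very ample line bundles}, Math. Ann. \textbf{317} (2000).

\bibitem[Tak]{Tak} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. \textbf{13} (2004).

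\end{thebibliography}

\end{document}
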